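\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint,enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lemma}[teor]{Lemma}
\newtheorem{open}{Open problem}
\theoremstyle{definition}
\newtheorem{oss}[teor]{Remark}
\numberwithin{equation}{section}

\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\cc}{\mathsf{c}_\eps}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\adj}{adj}

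\title{Uniqueness and asymptotic shape of the optimal\\ thin insulating layer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a body $\Omega$ coated with a volume $\eps m$ of a material of conductivity $\eps$, which exchanges heat with the environment by convection. For a layer of prescribed Lipschitz profile on a $C^{1,1}$ body we compute the development by $\Gamma$-convergence up to the second order. We then let the layer be arbitrary. If $\partial\Omega$ is $C^1$ and $\eps$ is small, we prove that there is exactly one optimal layer, and that its free boundary is smooth. We expand its thickness and its heat loss in terms of the curvatures of $\partial\Omega$, to every order when $\partial\Omega$ is smooth.
\end{abstract}

\section{Introduction}

A coat of insulating material reduces the heat that a hot body loses to its surroundings. When the material is scarce, one has to decide where to put it. This paper answers the question for thin coats, with no a priori assumption on their shape.

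Let $\Omega\subset\R^n$, $n\ge2$, be a bounded open set kept at temperature $1$ in an environment at temperature $0$, and let $\beta>0$ be the convection coefficient. We write $P$ for the perimeter of $\Omega$, $\nu$ for its outer normal, $\II=D_\tau\nu$ for the second fundamental form and $H=\operatorname{tr}\II$ for the mean curvature. A profile $h\colon\partial\Omega\to[0,+\infty)$ determines the layer and the coated body
\[
\Sigma_\eps=\{\sigma+t\nu(\sigma)\mid\sigma\in\partial\Omega,\ 0\le t<\eps h(\sigma)\},\qquad\Omega_\eps=\Omega\cup\Sigma_\eps .
\]
If the insulator has conductivity $\eps$, the heat loss is the minimum of
\[
\F_\eps(v,h)=\eps\int_{\Sigma_\eps}\abs{\nabla v}^2\,dx+\beta\int_{\partial\Omega_\eps}v^2\,d\Hn
\]
among the functions $v\in H^1(\Omega_\eps)$ equal to $1$ in $\Omega$.

Limits of this kind go back to \cite{BCF,AB}; see the survey \cite{CNT}. The Robin case was treated in \cite{DNST}, and for piecewise flat bodies in \cite{AKK}. The closest work to ours is that of Acampora, Cristoforoni, Nitsch and Trombetti \cite{ACNT}, extended to a diffraction problem in \cite{AC}. With $\theta=(1+\beta h)^{-1}$, let
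\[
\F_0(h)=\beta\int_{\partial\Omega}\theta\,d\Hn,\qquad
\F^{(1)}(h)=\beta\int_{\partial\Omega}\frac{Hh(2+\beta h)\theta^2}{2}\,d\Hn .
\]
Theorem 1.1 of \cite{ACNT} states that $(\F_\eps(\cdot,h)-\F_0(h))/\eps$ $\Gamma$-converges to $\F^{(1)}(h)$, provided $\partial\Omega$ is $C^3$ and $h$ is $C^2$ and positive. Our first result weakens these assumptions to those of the zero-order limit, allows $h$ to vanish, and gives the next term,
\[
\F^{(2)}(h)=\beta\int_{\partial\Omega}\Big[\frac{h^2\theta^3(6+4\beta h+\beta^2h^2)}{12}H^2-\frac{h^2\theta^2(3+\beta h)}{6}\abs{\II}^2+\Big(\frac{\theta^2}{2}+\frac{\beta^3h^3\theta^4}{3}\Big)\abs{\nabla h}^2\Big]d\Hn .
\]

\begin{teor}\label{t:fixed}
Let $\partial\Omega$ be $C^{1,1}$ and let $h\ge0$ be Lipschitz. As $\eps\to0^+$, the functionals
\[
\frac{\F_\eps(\cdot,h)-\F_0(h)}{\eps}\qquad\text{and}\qquad\frac{\F_\eps(\cdot,h)-\F_0(h)-\eps\F^{(1)}(h)}{\eps^2}
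\]
$\Gamma$-converge in $L^2(\R^n)$. The limits are respectively $\F^{(1)}(h)$ and $\F^{(2)}(h)$ on the functions equal to $1$ in $\Omega$, and $+\infty$ elsewhere. Moreover, for $\eps<\eps_0$,
\begin{equation}\label{e:twosided}
-C\eps^2\le\min_v\F_\eps(v,h)-\F_0(h)-\eps\F^{(1)}(h)\le C\eps^2\big(1+\norm{\nabla h}_{L^2}^2\big),
\end{equation}
where $C$ and $\eps_0$ depend only on $\Omega$, $\beta$ and an upper bound for $h$.
\end{teor}

A development at fixed $h$ does not identify the best layer, which depends on $\eps$ and might have holes, cracks or overhangs. Finding the best layer among all sets of given volume is the goal stated in the introduction of \cite{ACNT}, where it is left open. In the relaxed form of \cite{BL,CK}, the problem is
\begin{equation}\label{e:problem}
I_\eps(m)=\inf\big\{\E_\eps(v)\ \big|\ v\in SBV(\R^n;[0,1]),\ v=1\text{ in }\Omega,\ \abs{\{v>0\}\setminus\Omega}\le\eps m\big\},
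\end{equation}
where
\[
\E_\eps(v)=\eps\int_{\R^n}\abs{\nabla v}^2\,dx+\beta\int_{J_v}(v_+^2+v_-^2)\,d\Hn .
\]
The functions in \eqref{e:problem} are called \emph{admissible}. They include the temperature, extended by zero, of every Lipschitz coat of volume at most $\eps m$.

Existence and partial regularity for the version of \eqref{e:problem} with a volume penalization are proved in \cite{BL,CK,K}. The ball is treated in \cite{BNNT}. In \cite{LM} one finds conditions under which the bare body, or a concentric shell around a ball, is optimal. We know of no earlier determination of a non-trivial optimal layer around a general body. Our main result is the following. Throughout,
\[
h_0=\frac mP,\qquad\theta_0=\frac1{1+\beta h_0}.
\]

\begin{teor}\label{t:main}
Let $\partial\Omega$ be $C^1$ and let $m>0$. There exist $\eps_0,c>0$ such that, for $\eps<\eps_0$, problem \eqref{e:problem} has exactly one minimizer $u_\eps$. The set $\Omega_\eps^*=\{u_\eps>0\}$ is an open neighbourhood of $\overline\Omega$ with $C^\infty$ boundary, $\abs{\Omega_\eps^*\setminus\Omega}=\eps m$, and $u_\eps$ is harmonic in $\Omega_\eps^*\setminus\overline\Omega$. We have $\dist(x,\partial\Omega)=\eps(h_0+o(1))$ uniformly for $x\in\partial\Omega_\eps^*$, and every admissible $v$ satisfies
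\begin{equation}\label{e:stability}
\E_\eps(v)-\E_\eps(u_\eps)\ge c\left(\frac{\abs{\{v>0\}\triangle\Omega_\eps^*}}{\eps}\right)^2 .
\end{equation}
\end{teor}

When the curvature is defined, we can say how it shapes the layer. Let $\overline H$ be the average of $H$ on $\partial\Omega$.

\begin{teor}\label{t:shape}
Let $\partial\Omega$ be $C^{1,1}$ and let $m>0$. For small $\eps$, the set $\Omega_\eps^*$ is the coated body given by a Lipschitz profile $h_\eps$. We have $\norm{h_\eps-h_0}_{L^\infty}\le C\eps$ and
\begin{equation}\label{e:h1}
\frac{h_\eps-h_0}{\eps}\longrightarrow h_1=-\frac{1+\beta h_0+\beta^2h_0^2}{2\beta^2}(H-\overline H)-\frac{h_0^2}{2}\overline H
\end{equation}
in $L^p(\partial\Omega)$ for every $p<\infty$. The least heat loss is
\begin{equation}\label{e:energy}
\begin{split}
I_\eps(m)={}&\beta\theta_0P+\eps(1-\theta_0)\int_{\partial\Omega}H\,d\Hn\\
&-\eps^2\int_{\partial\Omega}\Big[\frac{\theta_0}{4\beta}(H-\overline H)^2+\frac{\beta h_0^2\theta_0^2(3+2\beta h_0)}{6}\abs{\II}^2\Big]d\Hn+o(\eps^2).
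\end{split}
\end{equation}
If $\partial\Omega$ is $C^\infty$, there are $h_i\in C^\infty(\partial\Omega)$ such that $\norm{h_\eps-\sum_{i=0}^N\eps^ih_i}_{C^k(\partial\Omega)}=O(\eps^{N+1})$ for all $N$ and $k$, and $I_\eps(m)$ has an asymptotic expansion to every order.
\end{teor}

The expansions rest on a comparison with one-dimensional problems along the normals. This device appears in \cite{ACNT} and, for the Bernoulli problem, in \cite{S}. For Theorem~\ref{t:main} we construct a stationary layer and prove that it is the only minimizer by the calibration method of \cite{ABD}, which was adapted to this functional in \cite{LM}. Morini \cite{M} followed a similar strategy for the Mumford--Shah functional with a large fidelity parameter. The main new ingredient is the calibration itself.

Section~\ref{s:tools} collects the tools. In Section~\ref{s:dev} we prove Theorem~\ref{t:fixed} and an expansion of $I_\eps(m)$ which is uniform down to vanishing $m$. Section~\ref{s:opt} contains the proofs of Theorems~\ref{t:main} and~\ref{t:shape}.

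\section{Notation and tools}\label{s:tools}

The letters $C,c$ denote positive constants independent of $\eps$. We write $r_\pm=\max\{\pm r,0\}$, except that $v_\pm$ are the traces of an $SBV$ function on its jump set.

\subsection{$\Gamma$-convergence}
Developments by $\Gamma$-convergence are meant as in \cite{AnB}. As in \cite{ACNT}, we set $\F_\eps(v,h)=+\infty$ if $v\in L^2(\R^n)$ is not equal to $1$ in $\Omega$, or if its restriction to $\Omega_\eps$ is not in $H^1$.

\begin{oss}\label{r:gamma}
The $\Gamma$-limits in Theorem~\ref{t:fixed} follow from
\begin{equation}\label{e:minexp}
\min_v\F_\eps(v,h)=\F_0(h)+\eps\F^{(1)}(h)+\eps^2\F^{(2)}(h)+o(\eps^2).
\end{equation}
The liminf inequality is then immediate. If $v=1$ in $\Omega$, a recovery sequence is given by the minimizer in $\Omega_\eps$ and by $v$ outside. It converges to $v$ because the minimizer takes values in $[0,1]$ and $\abs{\Sigma_\eps}\to0$.
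\end{oss}

\subsection{Calculus on hypersurfaces}
If $\partial\Omega$ is $C^{1,1}$, there is $t_0>0$ such that $(\sigma,t)\mapsto\sigma+t\nu(\sigma)$ is bi-Lipschitz on $\partial\Omega\times(-t_0,t_0)$, with Jacobian $\det(I+t\II)\ge1/2$. We use the variable $s=t/\eps$ and set
\[
j(\sigma,s)=\det(I+\eps s\II)=1+\eps sH+\tfrac12\eps^2s^2(H^2-\abs{\II}^2)+O(\eps^3s^3).
\]
If $\Theta$ is a $C^2$ map and $W$ is a $C^1$ field, the Piola identity reads
\begin{equation}\label{e:piola}
\divv\big(\adj(D\Theta)\,W\circ\Theta\big)=\det(D\Theta)\,(\divv W)\circ\Theta ,
\end{equation}
where $\adj$ denotes the adjugate matrix.

\subsection{Special functions of bounded variation}
We use two facts from \cite[Sections 3.10 and 3.11]{AFP}. Let $v$ be a bounded $SBV$ function. First, almost every restriction of $v$ to the lines of a given direction is in $SBV$. Its derivative is the directional derivative of $v$, and its jump points and traces are those of $v$. Second, if $\Phi(x,t)$ is a $C^1$ vector field, then $\Phi(\cdot,v)\in SBV_{\rm loc}$ and
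\begin{equation}\label{e:chain}
\divv[\Phi(\cdot,v)]=\big(\divv_x\Phi+\Phi_t\cdot\nabla v\big)\,dx+\big(\Phi(\cdot,v_+)-\Phi(\cdot,v_-)\big)\cdot\nu_v\,\Hn\llcorner J_v .
\end{equation}

\section{The second-order development}\label{s:dev}

In this section $\partial\Omega$ is $C^{1,1}$, and integrals with no domain are taken on $\partial\Omega$.

\subsection{Setting of the problem}
For a.e.\ $\sigma\in\partial\Omega$ and $h\ge0$, consider the quadratic form
\[
N_\sigma(V)=\int_0^h(V')^2j\,ds+\beta j(\sigma,h)V(h)^2 .
\]
Under the condition $V(0)=1$, its minimum and its minimizer are
\begin{equation}\label{e:1d}
\cc(\sigma,h)=\Big(\int_0^h\frac{ds}{j}+\frac1{\beta j(\sigma,h)}\Big)^{-1},\qquad U(\sigma,s)=1-\cc(\sigma,h)\int_0^s\frac{ds'}{j},
\end{equation}
and $N_\sigma(V)=\cc(\sigma,h)+N_\sigma(V-U)$. The minimum takes a simple form in terms of the \emph{mass} $a=\int_0^hj\,ds$ carried by the normal segment. Let
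\[
\psi_\eps(\sigma,a)=\beta\,\frac{1+\eps Ha}{1+\beta a}=\eps H+\frac{\beta-\eps H}{1+\beta a},\qquad q(a)=\frac{\beta a^2(3+2\beta a)}{6(1+\beta a)^2}.
\]

\begin{lemma}\label{l:1d}
Uniformly for bounded $h$, we have $\cc(\sigma,h)=\psi_\eps(\sigma,a)-\eps^2\abs{\II}^2q(a)+O(\eps^3)$.
\end{lemma}

\begin{proof}
In the variable $z=\int_0^sj\,ds'$ we have $j=1+\eps Hz-\frac12\eps^2\abs{\II}^2z^2+O(\eps^3)$. Hence
\[
\frac1{\cc}=\int_0^a\frac{dz}{j^2}+\frac1{\beta j(\sigma,h)}=\Big(a+\frac1\beta\Big)(1-\eps Ha+\eps^2H^2a^2)+\eps^2\abs{\II}^2a^2\Big(\frac a3+\frac1{2\beta}\Big)+O(\eps^3).
\]
The first term is $1/\psi_\eps+O(\eps^3)$, and we conclude by taking reciprocals.
\end{proof}

Now let $h\ge0$ be Lipschitz and write $V(\sigma,s)=v(\sigma+\eps s\nu)$. By the area formula,
\begin{equation}\label{e:split}
\F_\eps(v,h)=\int\cc(\sigma,h)+\int N_\sigma(V-U)+\eps^2T_\eps(V),
\end{equation}
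where
\[
T_\eps(V)=\int\!\!\int_0^h\abs{(I+\eps s\II)^{-1}\nabla_\sigma V}^2j\,ds+\beta\int (V^2j)|_{s=h}\,\frac{\sqrt{1+\eps^2\abs{(I+\eps h\II)^{-1}\nabla h}^2}-1}{\eps^2}\ge0 .
\]
Let $V_0=1-\beta\theta s$, so that $V_0(\sigma,h)=\theta$ and $\nabla_\sigma V_0=\beta^2\theta^2s\nabla h$. We set
\[
T(h)=\int\!\!\int_0^h\abs{\nabla_\sigma V_0}^2ds+\frac\beta2\int\theta^2\abs{\nabla h}^2=\beta\int\Big(\frac{\theta^2}2+\frac{\beta^3h^3\theta^4}3\Big)\abs{\nabla h}^2 .
\]
Since $H$ is only bounded, $U$ cannot be used as a test function, and we regularize it.

\begin{lemma}\label{l:upper}
Let $k$ be a Lipschitz function on $\partial\Omega$ with $\abs k\le\norm H_{L^\infty}$. For $\eps<\eps_0$,
\[
\min_v\F_\eps(v,h)\le\int\cc(\sigma,h)+\eps^2T(h)+C\eps^2\norm{k-H}_{L^2}^2+C\eps^3\big(1+\norm{\nabla h}_{L^2}^2+\norm{\nabla k}_{L^2}^2\big),
\]
where $C$ and $\eps_0$ depend only on $\Omega$, $\beta$ and an upper bound for $h$.
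\end{lemma}

\begin{proof}
Define $U^k$ as $U$ in \eqref{e:1d}, with $j$ replaced everywhere by $1+\eps ks$. It is a smooth function of $(s,h,\eps k)$, equal to $V_0$ when $\eps k=0$. Therefore it is Lipschitz, and
\[
\abs{U^k-V_0}\le C\eps,\qquad\abs{\nabla_\sigma(U^k-V_0)}\le C\eps(\abs{\nabla h}+\abs{\nabla k}).
\]
Moreover $\abs{\partial_s(U^k-U)}\le C\eps\abs{k-H}+C\eps^2$, and $U^k=U$ at $s=0$. We insert $V=U^k$ in \eqref{e:split} and use $\sqrt{1+x}\le1+x/2$.
\end{proof}

\subsection{Proof of Theorem \ref{t:fixed}}
Substituting $a=h+\frac12\eps Hh^2+\frac16\eps^2(H^2-\abs{\II}^2)h^3+O(\eps^3)$ in Lemma~\ref{l:1d}, we find
\begin{equation}\label{e:cexp}
\int\cc(\sigma,h)=\F_0(h)+\eps\F^{(1)}(h)+\eps^2\big(\F^{(2)}(h)-T(h)\big)+O(\eps^3),
\end{equation}
uniformly for bounded $h$. Estimate \eqref{e:twosided} follows from \eqref{e:split}, \eqref{e:cexp} and Lemma~\ref{l:upper} with $k=0$. Letting $\eps\to0$ and then $k\to H$ in $L^2$ in Lemma~\ref{l:upper}, we get the upper bound in \eqref{e:minexp}.

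For the lower bound, let $V_\eps$ correspond to the minimizer. By \eqref{e:split} and Lemma~\ref{l:upper},
\[
\int N_\sigma(V_\eps-U)+\eps^2T_\eps(V_\eps)\le C\eps^2 .
\]
Since $V_\eps=U$ at $s=0$ and $U\to V_0$ uniformly, we have $V_\eps\to V_0$ in $L^2(\{0<s<h\})$ and $V_\eps(\cdot,h)\to\theta$ in $L^2(\partial\Omega)$. The gradients $\nabla_\sigma V_\eps$ are bounded in $L^2$, so they converge weakly to $\nabla_\sigma V_0$. Thus $\liminf T_\eps(V_\eps)\ge T(h)$. This proves \eqref{e:minexp}, and Remark~\ref{r:gamma} completes the proof.\qed

\subsection{Minimization with volume constraint}
To an admissible $v$ we associate its \emph{mass profile}
\[
a_v(\sigma)=\int_0^{t_0/\eps}\chi_{\{v>0\}}(\sigma+\eps s\nu)\,j\,ds,
\]
which satisfies $\int a_v\le m$. We compare it with
\[
a^*=\frac1\beta\Big(\lambda\sqrt{1-\eps H/\beta}-1\Big)_+,\qquad\text{where $\lambda>0$ is determined by }\int a^*=m .
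\]

\begin{teor}\label{t:uniform}
Fix $\bar m>0$. Uniformly for $m\in(0,\bar m]$,
\begin{equation}\label{e:uniform}
I_\eps(m)=\int\psi_\eps(\sigma,a^*)-\eps^2q(m/P)\int\abs{\II}^2+o(\eps^2).
\end{equation}
If $m=m_\eps\in(0,\bar m]$ and $v_\eps$ is admissible with $\E_\eps(v_\eps)\le I_\eps(m)+o(\eps^2)$, then $\norm{a_{v_\eps}-a^*}_{L^1}=o(\eps)$.
\end{teor}

\begin{proof}
Let $I^*$ be the right-hand side of \eqref{e:uniform} without the error term. The constraint on $a^*$ gives $1-C\eps\le\lambda\le C$, and hence $a^*=(\lambda-1)/\beta+O(\eps)$. Taking the mean, we get $\lambda=1+\beta m/P+O(\eps)$ and $a^*=m/P+O(\eps)$. Let $\Lambda=\beta^2/\lambda^2$. By direct computation, $a^*(\sigma)$ minimizes the convex function $a\mapsto\psi_\eps(\sigma,a)+\Lambda a$ on $[0,+\infty)$.

\emph{Lower bound.} Let $v$ be admissible with finite energy, and let $v_\sigma(s)=v(\sigma+\eps s\nu)$ for $-1<s<t_0/\eps$. The projection onto $\partial\Omega$ has tangential Jacobian at most $1/j$ on any hypersurface. By slicing in normal coordinates and by the area formula, $\E_\eps(v)\ge\int E_\sigma$, where
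\[
E_\sigma=\int_0^{t_0/\eps}(v_\sigma')^2j\,ds+\beta\sum_{s\in J_{v_\sigma}}j\,\big((v_\sigma)_+^2+(v_\sigma)_-^2\big).
\]
Fix $K$, independent of $\eps$ and $m$, such that $\Lambda K/2\ge\psi_\eps(\sigma,a^*)+\Lambda a^*$. We claim that, for a.e.\ $\sigma$,
\begin{equation}\label{e:ray}
E_\sigma+\Lambda a_v\ge\psi_\eps(\sigma,a^*)+\Lambda a^*-\eps^2\abs{\II}^2q(m/P)+c\min\{\abs{a_v-a^*}^2,\abs{a_v-a^*}\}-C\eps^3 .
\end{equation}
If $a_v(\sigma)>K$, this follows from $E_\sigma\ge0$.

Otherwise, let $l\ge0$ be the largest number such that $v_\sigma$ is continuous and positive on $(-1,l)$. Then $\int_0^lj\,ds\le a_v(\sigma)$, so $l\le2K$. Jumps cannot accumulate at a point where $v_\sigma$ is continuous and positive, because $E_\sigma<\infty$. Hence either $v_\sigma$ jumps at $l$, or its left limit at $l$ is zero. In both cases $E_\sigma\ge\cc(\sigma,l)$. For small $\eps$ the function $\psi_\eps-\eps^2\abs{\II}^2q$ is decreasing and uniformly convex in $a\in[0,K]$. By Lemma~\ref{l:1d},
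\[
E_\sigma\ge\psi_\eps(\sigma,a_v)-\eps^2\abs{\II}^2q(a_v)-C\eps^3 .
\]
Now \eqref{e:ray} follows from the minimality of $a^*$, the uniform convexity of $\psi_\eps$, and the bound $\eps^2\abs{q(a_v)-q(a^*)}\le C\eps^2\abs{a_v-a^*}$. Integrating \eqref{e:ray}, we obtain
\begin{equation}\label{e:lower}
\E_\eps(v)\ge I^*+c\int\min\{\abs{a_v-a^*}^2,\abs{a_v-a^*}\}-C\eps^3 .
\end{equation}

\emph{Upper bound.} Take $k$ as in Lemma~\ref{l:upper}. For $\mu\in[1/2,\lambda+1]$ let
\[
\alpha_\mu=\frac1\beta\Big(\mu\sqrt{1-\eps k/\beta}-1\Big)_+,\qquad h^\mu=\alpha_\mu-\frac\eps2k\alpha_\mu^2,\qquad a_\mu=\int_0^{h^\mu}j\,ds .
\]
Then $\abs{\nabla h^\mu}\le C\eps\abs{\nabla k}$, the mass $a_\mu$ is continuous and nondecreasing in $\mu$, and $\abs{a_\lambda-a^*}\le C\eps\abs{k-H}+C\eps^2$. Choose $\mu$ so that $\int a_\mu=m$. By monotonicity $\norm{a_\mu-a_\lambda}_{L^1}=\abs{\int(a^*-a_\lambda)}$, and therefore
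\[
\norm{a_\mu-a^*}_{L^1}\le C\eps\big(\norm{k-H}_{L^2}+\eps\big).
\]
Since $a_\mu$ is within $O(\eps)$ of a constant, $a_\mu=m/P+O(\eps)$. Hence $\partial_a\psi_\eps+\Lambda=O(\eps)$ between $a_\mu$ and $a^*$. As these two functions have the same integral,
\[
\int\psi_\eps(\sigma,a_\mu)\le\int\psi_\eps(\sigma,a^*)+C\eps\norm{a_\mu-a^*}_{L^1}.
\]
The layer with profile $h^\mu$ has volume $\eps m$, so Lemmas~\ref{l:1d} and~\ref{l:upper} give
\[
I_\eps(m)\le I^*+C\eps^2\norm{k-H}_{L^2}+C_k\eps^3 .
\]
Letting $k\to H$ in $L^2$ we get \eqref{e:uniform}. The last assertion then follows from \eqref{e:lower}.
\end{proof}

\section{The optimal shape}\label{s:opt}

Now $\partial\Omega$ is $C^1$ and $m>0$ is fixed. We dilate by $1/\eps$ and set $D=\Omega/\eps$. Then $\E_\eps$ becomes $\eps^{n-1}\E_1$, and the volume constraint becomes $\abs{\{v>0\}\setminus D}\le h_0P(D)$.

Fix $R=12/(\beta\theta_0)$ and $L=10(1+h_0+R)$. There is $\delta=\delta(\eps)\to0$ such that, in suitable coordinates centred at any point of $\partial D$, the set $D\cap B_L$ is the subgraph of a function with $C^1$ norm at most $\delta$. If $\partial\Omega$ is $C^{1,1}$ we can take $\delta=C\eps$.

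Let $\varrho$ be the standard mollifier supported in the unit ball, and let $M=\{\varrho*\chi_D=1/2\}$. In each ball $B_{L-1}$ as above, $\varrho*\chi_D$ is $O(\delta)$-close in every $C^k$ to the mollified characteristic function of a half-space. Hence $M$ is a smooth compact hypersurface, locally a graph with $C^k$ norms $O(\delta)$. If $\partial\Omega$ is $C^\infty$, we take instead $M=\partial D$.

Let $s$ be the signed distance from $M$, positive outside, and let $\sigma$ be the projection onto $M$. Both are smooth for $\abs s<L/4$. The Jacobian $J(\sigma,s)$ of these coordinates is $1+O(\delta)$ in every $C^k$, and $\divv(\nabla s/J)=0$. Finally,
\[
\partial D=\{s=b(\sigma)\},\qquad\norm b_{C^1}\le C\delta .
\]
We put $d=s-b(\sigma)$. This is a $C^1$ function, comparable to the distance from $\partial D$. From now on, H\"older and Sobolev norms are the suprema of the corresponding norms on unit balls.

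\subsection{Construction of a stationary layer}

\begin{prop}\label{p:stat}
For small $\eps$ there exist a bounded open set $A\supset\overline D$ with smooth boundary $\Gamma=\{s=h_0+w(\sigma)\}$, a constant $\Lambda$, and $u\in H^1(A\setminus\overline D)$, such that $\norm w_{C^1}\le C\delta$, $\abs{A\setminus D}=h_0P(D)$, and
\begin{equation}\label{e:EL}
\begin{cases}
\Delta u=0&\text{in }A\setminus\overline D,\\
u=1&\text{on }\partial D,\\
\partial_\nu u+\beta u=0&\text{on }\Gamma,\\
\abs{\nabla_\tau u}^2+\beta H_\Gamma u^2-\beta^2u^2+\Lambda=0&\text{on }\Gamma.
\end{cases}
\end{equation}
Let $r$ be the signed distance from $\Gamma$, negative in $A$, and let $\nn=\nabla r$ and $\N=\{r<R\}\setminus\overline D$. Then $r$ is smooth on $\overline\N$, and $u$ has an extension in $C^3(\N)\cap C(\overline\N)$. For some $\eta=\eta(\eps)\to0$ we have in $\N$
\begin{gather}
\abs{\Lambda-\beta^2\theta_0^2}+\abs{d-h_0-r}+\abs{\nabla d-\nn}+\abs{D^2r}+\abs{D^3r}+\abs{u-\theta_0(1-\beta r)}\le\eta,\label{e:est1}\\
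\abs{\nabla u+\beta\theta_0\nn}\le\eta d^{-1/16},\qquad\abs{D^2u}\le\eta d^{-17/16},\label{e:est2}\\
\norm{u-\theta_0(1-\beta r)}_{C^3(\N\cap\{r\ge-h_0/2\})}\le\eta .\label{e:est3}
\end{gather}
\end{prop}

\begin{proof}
\emph{Step 1: reduction to a fixed domain.} Let $\mathcal C=\{b(\sigma)<s<h_0\}$, and identify its top $\{s=h_0\}$ with $M$. Fix a smooth function $\chi$ with $\chi=0$ for $s\le h_0/2$ and $\chi=1$ for $s\ge3h_0/4$. For $w$ small, the map $\Xi(x)=x+\chi(s)w(\sigma)\nabla s$ is a diffeomorphism of $\mathcal C$ onto $A\setminus\overline D$. Our unknown is $Y=(\varphi,z,\lambda)$, where
\[
u\circ\Xi=1-\beta\theta_0\,s\circ\Xi+\varphi,\qquad z=\beta\theta_0w,\qquad\Lambda=\beta^2\theta_0^2+\theta_0\lambda .
\]
With $p=16n$ and $\gamma=1/2$, we use the norm
\[
\norm Y=\norm\varphi_{W^{1,p}(\mathcal C)}+\norm\varphi_{C^{1,\gamma}(\overline{\mathcal C}\cap\{s\ge h_0/2\})}+\norm z_{C^{2,\gamma}(M)}+\abs\lambda .
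\]
Let $\mathbb A=\det(D\Xi)(D\Xi^TD\Xi)^{-1}$. Since $\mathbb A\nabla(s\circ\Xi)=J(\sigma,s+\chi w)\nabla s/J$, where $J=J(\sigma,s)$, we have
\[
\mathbb A\nabla(u\circ\Xi)=\nabla\varphi+F-\beta\theta_0\frac{\nabla s}{J},\qquad
F=(\mathbb A-I)\nabla\varphi-\beta\theta_0\big(J(\sigma,s+\chi w)-1\big)\frac{\nabla s}{J}.
\]
On $\Gamma$ we have $u=\theta_0+\varphi-z$. Up to terms of order $\delta$ and terms at least quadratic in $w$, the area element of $\Gamma$ is that of $M$, and $H_\Gamma=-\Delta_Mw$. We divide the last equation in \eqref{e:EL} by $\theta_0$. Then \eqref{e:EL} and the volume constraint become
\begin{equation}\label{e:system}
\begin{cases}
\divv(\nabla\varphi+F)=0\ \text{ in }\mathcal C,\qquad\varphi=g_0\ \text{ on }\partial D,\\
(\nabla\varphi+F)\cdot\nabla s+\beta(\varphi-z)=g_1&\text{on }\{s=h_0\},\\
-\Delta_Mz+2\beta^2(z-\varphi|_{s=h_0})+\lambda=g_2&\text{on }M,\\
\fint_Mz=g_3,
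\end{cases}
\end{equation}
with $g_0=\beta\theta_0b$. We measure $\mathcal R(Y)=(F,g_0,g_1,g_2,g_3)$ in $C^{0,\gamma}\times C^1\times C^{0,\gamma}\times C^{0,\gamma}\times\R$.

The functions $F,g_1,g_2$ depend smoothly on $\varphi,\nabla\varphi,z,\nabla z,\nabla^2z$, and they involve $\varphi$ only where $s\ge h_0/2$. Apart from terms with a factor $O(\delta)$, they are at least quadratic. The number $g_3$ is $O(\delta)$, and so is its Lipschitz constant with respect to $z$. Thus, for $Y,Y'$ in a fixed small ball,
\begin{equation}\label{e:rem}
\norm{\mathcal R(0)}\le C\delta,\qquad\norm{\mathcal R(Y)-\mathcal R(Y')}\le C(\delta+\norm Y+\norm{Y'})\norm{Y-Y'} .
\end{equation}

\emph{Step 2: the linear system.} We claim that, for given data $(F,g_0,\dots,g_3)$, system \eqref{e:system} has a unique solution, and that $\norm Y$ is at most $C$ times the norm of the data.

Consider first the first two lines with $z=0$. They have a unique weak solution. We test with $(\varphi-g_0(\sigma))e^{-c\abs{x-x_0}}$, with $c$ small, and use the Poincar\'e inequality along the $s$-lines. This bounds the $H^1$ norm of $\varphi$ on $\mathcal C\cap B_1(x_0)$ by the data, uniformly in $x_0$ and $\eps$. The local $W^{1,p}$ and Schauder estimates \cite{GT,L} then give the required bound on $\varphi$. Near $\partial D$ the $W^{1,p}$ estimate is uniform because, after flattening, the coefficients are $O(\delta)$-close to the identity.

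Next, let $\mathcal Tz$ be the trace on $\{s=h_0\}$ of the solution of the first two lines with $F=g_0=g_1=0$. By the maximum principle, $\mathcal T$ preserves order. The function $\beta\theta_0s$ solves these lines with $z=1$ and data of size $O(\delta)$, so $\mathcal T1=1-\theta_0+O(\delta)$. Hence $\mathcal T$ has norm at most $1-\theta_0/2$ on $C^0(M)$. Again by the maximum principle, $2\beta^2(-\Delta_M+2\beta^2)^{-1}$ has norm $1$ on $C^0(M)$. Therefore the equation
\[
-\Delta_Mz+2\beta^2(z-\mathcal Tz)=g
\]
has a unique solution, given by a Neumann series, and $\norm z_{C^0}\le C\norm g_{C^0}$. This solves the first three lines for every $\lambda$. Local estimates bound, in this order, $z$ in $C^{1,\gamma}$, then $\varphi$, then $z$ in $C^{2,\gamma}$.

For $\lambda=1$ and zero data we get $z=-1/(2\beta^2\theta_0)+O(\delta)$. So the last line determines $\lambda$, with a uniform bound, and the claim is proved.

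By the claim and \eqref{e:rem}, the contraction principle gives a solution of the nonlinear system with $\norm Y\le C\delta$.

\emph{Step 3: estimates.} On $\Gamma$ we have $u\ge\theta_0/2$. If $\Gamma$ is $C^{k,\gamma}$ with $k\ge2$, the Robin condition gives $u\in C^{k,\gamma}$ near $\Gamma$. The last equation in \eqref{e:EL} then gives $H_\Gamma\in C^{k-1,\gamma}$, so that $\Gamma$ is $C^{k+1,\gamma}$. All these estimates are local and uniform in $\eps$. Thus $w$ is bounded in every $C^k(M)$, and $u$ is bounded in every $C^k$ on $\{-3h_0/4\le r\le0\}$.

By interpolation with $\norm Y\le C\delta$, both $w$ and $u-\theta_0(1-\beta r)$ tend to zero in these norms. We extend the latter function across $\Gamma$ by a higher-order reflection and a cut-off. This gives \eqref{e:est1} and \eqref{e:est3}.

Finally, by Morrey's inequality, $u-1+\beta\theta_0s=\varphi\circ\Xi^{-1}$ is $O(\delta)$ in $C^{0,15/16}$. Its Laplacian $\beta\theta_0\Delta s$ is $O(\delta)$ in $C^1$. Interior estimates on balls of radius comparable to $d$ give \eqref{e:est2} for $r\le-h_0/2$, and \eqref{e:est3} gives it elsewhere.
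\end{proof}

\subsection{Construction of the calibration}
By the maximum principle and \eqref{e:est1}, we have $7\theta_0/8\le u\le1$ in $A\setminus D$. For a field $\Phi\colon\N\times[0,1]\to\R^n$ we write
\[
G[\Phi]=\Lambda+\divv_x\Phi-\tfrac14\abs{\Phi_t}^2 .
\]

\begin{prop}\label{p:cal}
There are $\kappa,c>0$ such that, for small $\eps$, there exists a field $\Phi\in C^1(\N\times[0,1];\R^n)$, continuous on $\overline\N\times[0,1]$, with the following properties.
\begin{enumerate}[label=\rm(\roman*)]
\item $\abs{\Phi(x,t)}\le\beta t^2$, and $\Phi(x,t)=0$ for $t\le\theta_0/4$.
\item $G[\Phi]+2\kappa r_-\ge c\,\big(r_++(t-u)^2\big)$.
\item In $\overline A\setminus D$ we have $\Phi(x,u(x))=f\nn$, where
\begin{equation}\label{e:f}
\divv(f\nn)=2\kappa r-\Lambda-\abs{\nabla u}^2\ \text{ in }\N,\qquad f=\beta u^2\ \text{ on }\Gamma .
\end{equation}
\item $\abs{\Phi_t}^2+\abs{\divv_x\Phi}\le Cd^{-1/2}$, and $-\divv_x\Phi+\abs{\Phi_t}/R\le\Lambda/2$ where $r>0$.
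\end{enumerate}
\end{prop}

\begin{proof}
We use a parameter $\mu\in(0,\min\{1,\beta\})$. We first choose $\mu$ small, and then $\eps$ so that $\eta$ is small compared with $\mu$. In Steps 1--5 the constants $C,c$ and those in $O(\cdot)$ do not depend on $\mu$. Let $k_0=e^{-\sqrt{h_0+R+1}}$, so that $k_0\le e^{-\sqrt d}\le1$ in $\N$, and let
\[
\kappa=\mu k_0\beta^2\theta_0^2/32 .
\]
We denote by $\partial_r$ the derivative along $\nn$, and by $\bar u(x)$ the value of $u$ at the projection of $x$ onto $\Gamma$. Since $\partial_rd\ge1/2$, the set $\N$ is foliated by normal segments through $\Gamma$. By \eqref{e:EL}--\eqref{e:est3},
\begin{equation}\label{e:near}
\abs{\Delta u}\le C\eta r_+,\qquad\abs{u-\bar u}\ge\tfrac12\beta\theta_0\abs r,\qquad\abs{\partial_ru+\beta\bar u}\le C\eta\abs r\ \text{ if }r\ge-h_0/2 .
\end{equation}

\emph{Step 1: the field on the graph of $u$.} Problem \eqref{e:f} is a linear ordinary differential equation along the normal segments, and it defines $f$. As $\abs{\nabla u}^2\le Cd^{-1/8}$, we have $f\in C^1(\N)\cap C(\overline\N)$. We claim that
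\begin{equation}\label{e:fexp}
f=2\beta\bar uu-\beta\bar u^2+\kappa r^2+O(\eta r^2).
\end{equation}
Indeed, $\tilde f=f-2\beta\bar uu+\beta\bar u^2-\kappa r^2$ vanishes on $\Gamma$ and solves $\partial_r\tilde f+\tilde f\Delta r=-g-\kappa r^2\Delta r$, where
\[
g=\Lambda+\abs{\nabla u}^2+2\beta\bar u\,\partial_ru+(2\beta\bar uu-\beta\bar u^2)\Delta r .
\]
The last two equations in \eqref{e:EL} give $g=0$ on $\Gamma$. Hence $\abs g\le C\eta\abs r$ for $r\ge-h_0/2$, by \eqref{e:est1} and \eqref{e:est3}. Elsewhere $\abs g\le C\eta d^{-1/8}$, by \eqref{e:est1} and \eqref{e:est2}. Integrating, we get \eqref{e:fexp}.

\emph{Step 2: regularization of $\nabla u$.} The gradient of $u$ may be unbounded near $\partial D$, so we approximate it by fields with the same divergence. Fix a smooth $\chi_1\colon\R\to[0,1]$, equal to $1$ for $r\le-3h_0/4$ and to $0$ for $r\ge-h_0/2$. For $\abs y\le1$ let
\[
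\Theta_y(x)=x+\tfrac14h_0\,y^8\chi_1(r)\nn,\qquad X_y=\adj(D\Theta_y)\,(\nabla u\circ\Theta_y).
\]
Where $r\ge-h_0/2$ we have $X_y=\nabla u$, and there we use this formula for all real $y$. The map $\Theta_y$ sends $\N\cap\{r\le-h_0/2\}$ into $A\setminus\overline D$, where $u$ is harmonic. By \eqref{e:piola}, $\divv X_y=\Delta u$ in $\N$.

We have $D\Theta_y=I+O(y^8)$ and $\nn\circ\Theta_y=\nn$, while
\[
\adj(D\Theta_y)\nn=\det\big(I+\tfrac14h_0y^8\chi_1D^2r\big)\nn=(1+O(\eta y^8))\nn .
\]
Moreover $d\circ\Theta_y\ge c(d+y^8)$. We write $\nabla u=-\beta\theta_0\nn+(\nabla u+\beta\theta_0\nn)$ and apply \eqref{e:est2} to the second term. For $r\le-h_0/2$ this gives
\begin{equation}\label{e:X}
\abs{X_y-\nabla u}\le C\eta d^{-1/16}\min\{1,y^8/d\}\le C\eta d^{-3/16}\abs y,\qquad\abs{X_y+\beta\theta_0\nn}\le C\eta\abs y^{-1/2}.
\end{equation}

\emph{Step 3: the field $\Psi$.} From now on $y=t-u(x)$. We set $Q=-\mu e^{-\sqrt d}\,\nn$ and
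\[
\Psi(x,t)=f\nn-2\int_0^{y}X_{y'}(x)\,dy'+y^2Q .
\]
This field is $C^1$ in $\N\times[0,1]$. It is continuous up to $\partial D$ by \eqref{e:X} and dominated convergence. We compute
\[
\Psi_t=-2X_y+2yQ,\qquad\divv_x\Psi=\divv(f\nn)+2(X_y-yQ)\cdot\nabla u-2y\Delta u+y^2\divv Q,
\]
so that, by \eqref{e:f},
\[
G[\Psi]=2\kappa r-2y\Delta u+y^2\divv Q-\abs{\nabla u-X_y+yQ}^2 .
\]
Here
\[
\divv Q=\mu e^{-\sqrt d}\Big(\frac{\partial_rd}{2\sqrt d}-\Delta r\Big)\ge c\mu d^{-1/2},\qquad\abs{\nabla u-X_y+yQ}^2\le(C\eta^2d^{-3/8}+2\mu^2)y^2 .
\]
Since $d$ is bounded, our choice of $\mu$ and $\eta$ and the first inequality in \eqref{e:near} give
\begin{equation}\label{e:GPsi}
G[\Psi]+2\kappa r_-\ge\kappa r_++c\mu y^2 .
\end{equation}

\emph{Step 4: the size of $\Psi$.} The vector $\int_0^yX_{y'}\,dy'+\beta\bar uy\nn$ is $O(\eta(\abs r+\abs y))$, and its component along $\nn$ is $O(\eta(r^2+y^2))$. For $r\ge-h_0/2$ this follows from \eqref{e:est3} and \eqref{e:near}. For $r\le-h_0/2$ it follows from \eqref{e:X}. Together with \eqref{e:fexp}, we get
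\begin{gather}
\beta t^2-\Psi\cdot\nn=\beta(t-\bar u)^2+\mu e^{-\sqrt d}y^2-\kappa r^2+O(\eta(r^2+y^2)),\label{e:normal}\\
\abs{\Psi-(\Psi\cdot\nn)\nn}^2\le C\eta^2(r^2+y^2).\label{e:tang}
\end{gather}
By \eqref{e:near} and the definition of $\kappa$,
\[
\beta(t-\bar u)^2+\mu e^{-\sqrt d}y^2\ge\tfrac12\mu k_0y^2+\tfrac14\mu k_0(u-\bar u)^2\ge\tfrac12\mu k_0y^2+2\kappa r^2 .
\]
Hence $\Psi\cdot\nn\le\beta t^2-c\mu(r^2+y^2)$.

Let $\ell(t)=\beta(2\theta_0t-\theta_0^2)$ and $Z=\Psi-\ell(t)\nn$. By \eqref{e:normal} and \eqref{e:tang}, $Z=O(\mu)$. In particular $\Psi\cdot\nn\ge\beta\theta_0^2/4$ for $t\ge3\theta_0/4$, and therefore
\begin{equation}\label{e:sizePsi}
\abs\Psi\le\Psi\cdot\nn+C\eta^2(r^2+y^2)\le\beta t^2\qquad\text{for }t\ge3\theta_0/4 .
\end{equation}
We also have
\begin{equation}\label{e:Z}
Z_t=O(\mu),\qquad\divv_xZ\ge-C\mu\qquad\text{if }r\ge-h_0/2\ \text{ or }\ t\le3\theta_0/4 .
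\end{equation}
The first bound follows from \eqref{e:est3} and \eqref{e:X}, because $\abs y\ge\theta_0/8$ when $r\le-h_0/2$ and $t\le3\theta_0/4$. The second follows from the first, from \eqref{e:GPsi}, and from the identity $\divv_xZ=G[\Psi]-\Lambda+\frac14\abs{\Psi_t}^2-\ell\Delta r$.

\emph{Step 5: cut-off at low temperatures.} Let $S$ be the $C^1$ function equal to $2\beta(t-\theta_0/4)_+^2$ for $t\le3\theta_0/4$ and to $\ell(t)$ for $t\ge3\theta_0/4$. Let $\zeta\colon[0,1]\to[0,1]$ be smooth, with $\zeta=0$ for $t\le\theta_0/4$ and $\zeta=1$ for $t\ge\theta_0/2$. We define
\[
\Phi=S(t)\nn+\zeta(t)Z .
\]
For $t\ge3\theta_0/4$ we have $\Phi=\Psi$, which gives (iii). On $[\theta_0/4,3\theta_0/4]$ we have $S(t)<\beta t^2$, so (i) follows from $Z=O(\mu)$ and \eqref{e:sizePsi}.

We check (ii). For $t\le\theta_0/2$ we have $0\le S'\le\beta\theta_0$, and \eqref{e:Z} gives
\[
G[\Phi]\ge\tfrac34\beta^2\theta_0^2-C\mu\ge\tfrac12\beta^2\theta_0^2 .
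\]
This suffices, since $r$ and $y$ are bounded. For $t\ge\theta_0/2$ let $\xi=(3\theta_0/4-t)_+\le\theta_0/4$. Then $\Phi=\Psi+2\beta\xi^2\nn$ and
\[
G[\Phi]-G[\Psi]=2\beta\xi\,\big(\Psi_t\cdot\nn-2\beta\xi+\xi\Delta r\big)\ge0,
\]
because $\Psi_t\cdot\nn=2\beta\theta_0+O(\mu)$ where $\xi>0$. So (ii) follows from \eqref{e:GPsi}.

The first bound in (iv) follows from the formulas in Step 3 and from $\abs{X_y}+\abs{\nabla u}\le Cd^{-1/16}$. For $r>0$, \eqref{e:Z} gives $\abs{\Phi_t}\le3\beta\theta_0$ and $-\divv_x\Phi\le C\mu$. The second bound in (iv) then follows from $3\beta\theta_0/R=\beta^2\theta_0^2/4$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}
Let $v$ be admissible for the dilated problem, with $\E_1(v)<\infty$. Set
\[
\tau(x)=\big(1-\dist(x,A)/R\big)_+,\qquad\tilde v=\min\{v,\tau\},\qquad\omega=-\divv_x\Phi(x,\tilde v)-\Phi_t(x,\tilde v)\cdot\nabla\tilde v .
\]
By (iv), $\omega\in L^1(\N)$. By (i), the field $\Phi(\cdot,\tilde v)$ vanishes near $\{r=R\}$, and
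\[
\abs{\Phi(\cdot,\tilde v_+)-\Phi(\cdot,\tilde v_-)}\le\beta(v_+^2+v_-^2).
\]
We test \eqref{e:chain} for $\tilde v$ with $\min\{1,(kd-1)_+\}$ and let $k\to\infty$. Denoting by $v_e$ the exterior trace of $v$ on $\partial D$, we obtain
\[
\int_{\partial D}\Phi(x,v_e)\cdot\nu\,d\Hn\le\int_\N\omega\,dx+\beta\int_{J_v\cap\N}(v_+^2+v_-^2)\,d\Hn .
\]
Almost every point of $\partial D$ where $v_e<1$ belongs to $J_v$, and there $\abs{\Phi(x,1)-\Phi(x,v_e)}\le\beta(1+v_e^2)$. Hence
\begin{equation}\label{e:flux}
\int_{\partial D}\Phi(x,1)\cdot\nu\,d\Hn\le\int_\N\omega\,dx+\beta\int_{J_v}(v_+^2+v_-^2)\,d\Hn .
\end{equation}

We estimate $\omega$ almost everywhere in $\N$. On $\{v=0\}$ we have $\omega=0$. On $\{v>\tau\}$ we have $r>0$, so $\omega\le\Lambda/2$ by (iv). On $\{0<v\le\tau\}$, Young's inequality and (ii) give
\[
\omega\le\abs{\nabla v}^2+\Lambda-G[\Phi](x,v)\le\abs{\nabla v}^2+\Lambda+2\kappa r_--c\big(r_++(v-u)^2\big).
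\]
Recall that $r_-=\dist(\cdot,\Gamma)$ in $A$, and that $\Lambda>0$. Inserting the three bounds in \eqref{e:flux}, we get
\begin{equation}\label{e:calib}
\int_{\partial D}\Phi(x,1)\cdot\nu\,d\Hn+c\,\mathcal D(v)\le\E_1(v)+\Lambda\abs{\{v>0\}\setminus D}+2\kappa\int_{A\setminus D}r_-\,dx,
\end{equation}
where
\[
\mathcal D(v)=\int_{A\triangle\{v>0\}}\min\{\dist(x,\Gamma),1\}\,dx+\int_{(A\setminus D)\cap\{v>0\}}(v-u)^2\,dx .
\]

Let $u^*$ be equal to $1$ in $D$, to $u$ in $A\setminus D$, and to $0$ elsewhere. It is admissible. By (iii) and the divergence theorem,
\[
\int_{\partial D}\Phi(x,1)\cdot\nu\,d\Hn=\beta\int_\Gamma u^2\,d\Hn-\int_{A\setminus D}\divv(f\nn)\,dx=\E_1(u^*)+\Lambda\abs{A\setminus D}+2\kappa\int_{A\setminus D}r_-\,dx .
\]
Since $\abs{\{v>0\}\setminus D}\le\abs{A\setminus D}$, inequality \eqref{e:calib} yields
\[
\E_1(v)\ge\E_1(u^*)+c\,\mathcal D(v).
\]
As $\mathcal D(v)=0$ only if $v=u^*$ a.e., the function $u^*$ is the unique minimizer. The stated properties of $\Omega_\eps^*=\eps A$ follow from Proposition~\ref{p:stat}.

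Finally, let $\mathcal V=\abs{A\triangle\{v>0\}}$, so that $\mathcal V\le2h_0P(D)$. For $\rho\le1$, the set $\{\dist(\cdot,\Gamma)<\rho\}$ has measure at most $C\rho P(D)$. Taking $\rho=c\mathcal V/P(D)$ with $c$ small, we find $\mathcal D(v)\ge\rho\mathcal V/2$. Thus $\mathcal D(v)\ge c\mathcal V^2/P(D)$, which is \eqref{e:stability} after scaling back.\qed

\subsection{Proof of Theorem \ref{t:shape}}
Now $\delta=C\eps$. Locally, $\partial D$ and $\Gamma$ are $O(\eps)$-close in $C^1$ to two parallel hyperplanes at distance $h_0$. So each normal segment of length $h_0+1$ from $\partial D$ meets $\Gamma$ exactly once, transversally, at distance $h_0+O(\eps)$. This defines the Lipschitz profile $h_\eps=h_0+O(\eps)$.

For fixed $m$ and small $\eps$, the function $a^*$ of Theorem~\ref{t:uniform} is positive. Hence $\lambda\int\sqrt{1-\eps H/\beta}=P+\beta m$, and
\[
a^*=h_0-\eps\frac{1+\beta h_0}{2\beta^2}(H-\overline H)+O(\eps^2),\qquad
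\int\psi_\eps(\sigma,a^*)=\eps\int H+\frac{\beta}{P+\beta m}\Big(\int\sqrt{1-\eps H/\beta}\Big)^2,
\]
with integrals on $\partial\Omega$. Expanding the square root in the second identity and using \eqref{e:uniform}, we get \eqref{e:energy}. The mass profile of $u_\eps$ is $h_\eps+\frac12\eps Hh_0^2+O(\eps^2)$, and by Theorem~\ref{t:uniform} it equals $a^*+o(\eps)$ in $L^1$. This proves \eqref{e:h1} in $L^1$. Convergence in $L^p$ follows because $(h_\eps-h_0)/\eps$ is bounded.

Let now $\partial\Omega$ be $C^\infty$, so that $M=\partial D$, $b=0$ and $h_\eps=h_0+w$. We regard $\varphi$ and $z$ as functions on $\partial\Omega\times[0,h_0]$ and on $\partial\Omega$. Each tangential derivative and each curvature then carries a factor $\eps$. The nonlinear system \eqref{e:system} depends smoothly on $\eps$ up to $\eps=0$, where it is solved by $Y=0$. Inserting a formal series $Y=\sum_{i\ge1}\eps^i(\varphi_i,z_i,\lambda_i)$, we find at order $i$ that $\varphi_i(\cdot,0)=0$ and that
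\[
\partial_s^2\varphi_i,\qquad\big(\partial_s\varphi_i+\beta(\varphi_i-z_i)\big)\big|_{s=h_0},\qquad2\beta^2\big(z_i-\varphi_i|_{s=h_0}\big)+\lambda_i,\qquad\fint_{\partial\Omega}z_i
\]
are prescribed, smoothly, by the previous terms. The first two conditions determine $\varphi_i$ from $z_i$, and prescribe $\varphi_i|_{s=h_0}-(1-\theta_0)z_i$. The third then prescribes $2\beta^2\theta_0z_i+\lambda_i$, and the last one fixes $\lambda_i$. So all the terms exist and are smooth.

The partial sum $Y^N$ has norm $O(\eps)$, and it solves \eqref{e:system} up to errors $O(\eps^{N+1})$ in the data. Here an interior error $\rho$ is written as the divergence of $(J^{-1}\int_0^s\rho J\,ds')\nabla s$. By \eqref{e:rem} and Step 2 of Proposition~\ref{p:stat},
\[
\norm{Y-Y^N}\le C\eps\norm{Y-Y^N}+C\eps^{N+1}.
\]
This gives the expansion of $h_\eps$ in $C^0$, with $h_i=z_i/(\beta\theta_0)$. Step 3 of the same proposition gives $\norm{h_\eps}_{C^k(\partial\Omega)}\le C_k\eps^{-k}$ for all $k$. Since $N$ is arbitrary, the expansion holds in every $C^k$ by interpolation. Finally, testing the equation of $u_\eps$ with $u_\eps-1$ gives $I_\eps(m)=\beta\int_{\partial\Omega_\eps^*}u_\eps\,d\Hn$. This can be expanded to every order, because $u_\eps=\theta_0+\varphi-z$ on $\partial\Omega_\eps^*$.\qed

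\subsection{Final remarks}

\begin{oss}
In \cite{ACNT} the functional $\F_0+\eps\F^{(1)}$ is minimized under the linearized constraint $\int_{\partial\Omega}h\,d\Hn\le m$. Expanding the cubic equation found there gives the profile $h_0-\eps(H-\overline H)/(2\beta^2)+O(\eps^2)$. Formula \eqref{e:h1} confirms that the layer is thinner where $H$ is larger. Under the true volume constraint, however, the effect is stronger by the factor $1+\beta h_0+\beta^2h_0^2$.
\end{oss}

\begin{oss}
Theorem~\ref{t:uniform} also covers partial insulation. If $m=\eps m_1$, the mass profiles of almost minimizers, divided by $\eps$, converge in $L^1$ to $(H_*-H)_+/(2\beta^2)$. The constant $H_*$ is fixed by requiring that this function have integral $m_1$.
\end{oss}

\begin{oss}
The smallness of $\eps$ in Theorem~\ref{t:main} cannot be dropped. Let $\Omega$ be the unit disc and let $\rho^2=1+\eps m/\pi$. The bare disc loses $2\pi\beta$, and the disc coated up to radius $\rho$ loses $2\pi(\eps^{-1}\log\rho+(\beta\rho)^{-1})^{-1}$. The second value is the smaller one as $\eps\to0$ and the larger one as $\eps\to\infty$, so the two agree for some $\eps$. By \cite[Theorem 1]{BNNT}, the better of these two configurations is always optimal among Lipschitz coats. For that $\eps$, both are optimal.
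\end{oss}

Our construction uses the flatness of $\partial\Omega$ at scale $\eps$, and the threshold $\eps_0$ in Theorem~\ref{t:main} depends on $m$. The following questions remain.

\begin{open}
Is the optimal layer unique for small $\eps$ when $\Omega$ is a convex polytope? When $\partial\Omega$ is smooth, can $\eps_0$ be chosen independent of $m\in(0,\bar m]$?
\end{open}

\end{document}
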